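\documentclass[12pt]{amsart}

\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\e{\varepsilon}
\def\n{\mathbf{n}}
\def\cn{{\rm cn}}
\def\gr{{\rm gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The Co-nilpotency of Subdirect Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of a direct product of $m$ groups that projects with finite index to each pair of factors has co-nilpotency class at most $m-2$, and there are finitely presented residually free groups that attain this bound. We prove that once the ranks of the factors and the indices of the projections are bounded, the class is $O(\log m)$. If the factors have rank $r$ and the projections are onto, it is at most $2^{r+1}\log_2 m$, and neither the logarithm nor the exponential dependence on $r$ can be avoided. We also take up three questions of Bridson about his binary subgroups. We calculate their co-nilpotency class, classify the indecomposable uniform ones up to isomorphism, and determine to within a constant factor how many generators they need in order to surject $k$-tuples of factors. Finally, we show that his two basic examples, which have $O(\log m)$ generators, require more than $m^{3/2}$ relators when $m$ is large.
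\end{abstract}

\maketitle

\section{Introduction}

The structure theory of finitely presented residually free groups leads, somewhat unexpectedly, to nilpotent groups. By work of Bridson, Howie, Miller and Short \cite{BHMS1,BHMS2}, the centreless groups in this class are the full subdirect products of non-abelian limit groups $S<D=G_1\times\dots\times G_m$ whose projections $p_{ij}(S)<G_i\times G_j$ all have finite index. An argument of Bridson and Miller \cite{BM} shows that such a subgroup contains $\gamma_{m-1}(D_0)$ for some $D_0<D$ of finite index. The least $c\ge 0$ such that $S$ contains $\gamma_{c+1}(D_0)$ for some $D_0$ of finite index is the {\em co-nilpotency class} of $S$, which we denote by $\cn(S)$. It measures how far $S$ is from being a direct product. Class $0$ means finite index, and class $1$ gives the groups of Stallings--Bieri type.

Thus $\cn(S)\le m-2$. Equality holds for certain subgroups of $F_2^m$ constructed in \cite{BHMS2}, and Llosa Isenrich and Tessera \cite{LT} used these to show that the Dehn functions of finitely presented residually free groups have no uniform polynomial bound. Replacing pairs of factors by $k$-tuples improves the finiteness properties of $S$ (see \cite{Kuckuck,CS}), but it only divides the known bound on $\cn(S)$ by $k-1$. So it is natural to expect that $\cn(S)$ can grow linearly with $m$ even when $S$ maps onto every pair of factors.

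Our main result is that for factors of bounded rank this is far from the truth.

\begin{theorem}\label{t:main}
Let $G_1,\dots,G_m$ be $r$-generator groups, with $m\ge 2$, and let $S<G_1\times\dots\times G_m$.
\begin{enumerate}
\item If $S$ projects onto each pair of factors, then $\cn(S)\le 2^{r+1}\log_2 m$.
\item If each $p_{ij}(S)$ has index at most $I$, then $\cn(S)\le C\log_2 m$, where $C$ depends only on $r$ and $I$.
\end{enumerate}
\end{theorem}

Item (2) applies to every finitely presented full subdirect product of non-abelian limit groups. It shows that the class of such groups can grow faster than $\log m$ only if the factors, or the projections to pairs, become more complicated as $m$ increases.

The reason is arithmetic. The corresponding statement for Lie algebras over $\Q$ is false (Remark \ref{r:Q}), and the proof works by reduction modulo a small prime. Rings of algebraic integers with no small residue fields allow us to show that the constant in (1) has to be exponential in $r$.

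\begin{theorem}\label{t:sharp}
Let $s\ge 1$ and $m\ge 4^s$, and let $F$ be free of rank $4s$. There is a finitely presented subgroup $S<F^m$ that projects onto each pair of factors and has
$$\cn(S)\ge 2^s\Big\lfloor \frac{\log_2 m}{2s}\Big\rfloor-1 .$$
\end{theorem}

\subsection{Binary subgroups}
Let $F$ be free with basis $a_1,\dots,a_r$, where $r\ge 2$, and for $u\in\Z^m$ write $a_i^u=(a_i^{u_1},\dots,a_i^{u_m})\in F^m$. Let $\Sigma=(\sigma_1,\dots,\sigma_r)$, where each $\sigma_i$ is a list of $m\ge 2$ distinct positive integers. Write the binary expansions of the terms of $\sigma_i$ as the columns of a matrix $A_i$, and let $C_i<\Z^m$ be the lattice spanned by its rows. The {\em binary subgroup} introduced by Bridson in \cite{B} is
$$B(\Sigma)=\langle\, a_i^u \mid 1\le i\le r,\ u\in C_i\,\rangle<F^m .$$
It projects onto each pair of factors \cite[\S5]{B} and is therefore finitely presented. When every $\sigma_i$ is the same list $\sigma$, we call the subgroup {\em uniform} and write $B(\sigma)$ and $C$. The basic examples are $B_0(m)=B(1,2,\dots,m)$ and the group $B_1(m)$ obtained from it by adjoining the diagonal copy of $F$.

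Bridson proved that the classes of $B_0(m)$ and $B_1(m)$ tend to infinity, gave upper bounds that are linear in $m$, and asked how $\cn(B(\Sigma))$ varies with $\Sigma$ \cite[\S6]{B}. To state the answer, we regard $\Q^m$ as a ring under coordinatewise multiplication. For $\n=(n_1,\dots,n_r)$ with $n_i\ge 0$, let $|\n|=\sum n_i$ and let $C^{\n}\subset\Q^m$ be the $\Q$-span of the products that have $n_i$ factors from $C_i$ for each $i$. In the uniform case this space depends only on $j=|\n|$, and we write $C^j$. Call $\n$ {\em admissible} if $|\n|=1$ or if at least two of the $n_i$ are non-zero.

\begin{theorem}\label{t:binary}
For every $\Sigma$,
\begin{enumerate}
\item $\cn(B(\Sigma))$ is the largest value of $|\n|$ with $\n$ admissible and $C^{\n}\neq\Q^m$, and is $0$ if there is no such $\n$;
\item $\cn(B(\Sigma))\le\log_2(m-1)$.
\end{enumerate}
For the basic examples,
\begin{enumerate}
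\item[(3)] $\cn(B_0(m))=\lfloor\log_2(m+1)\rfloor-1$;
\item[(4)] $\cn(B_1(m))=\lfloor\log_2\frac{m+1}{3}\rfloor$.
\end{enumerate}
\end{theorem}

In particular, for each fixed $r\ge 2$ the bound in Theorem \ref{t:main} has the correct order of growth.

Bridson also raised the problem of deciding which binary subgroups are isomorphic, and asked how many generators they need if they are to surject $k$-tuples of factors \cite[\S5.3, \S6]{B}. We say that $\sigma$ is {\em indecomposable} if there is no partition of the coordinates into two non-empty sets such that $C\otimes\Q$ is the sum of its intersections with the corresponding coordinate subspaces.

\begin{theorem}\label{t:questions} Fix $r\ge 2$.
\begin{enumerate}
\item If $\sigma$ is indecomposable, then $B(\sigma)\cong B(\sigma')$ if and only if the lists have the same length and a signed permutation of coordinates carries $C$ to $C'$.
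\item For $2\le k\le m$, the least rank $\beta$ of a binary subgroup of $F^m$ that projects onto all $k$-tuples of factors satisfies
$$r\log_2\binom{m}{\lfloor k/2\rfloor}\ \le\ \beta\ \le\ 2r\Big(\log_2\binom mk+3k+1\Big).$$
Thus $\beta$ is $rk\log(2m/k)$ to within an absolute constant factor.
\end{enumerate}
\end{theorem}

\subsection{Uneconomical presentations}
The groups $B_0(m)$ and $B_1(m)$ contain $F_2^m$ and have only $O(\log m)$ generators; this is how Bridson answered a question of Minasyan \cite{ashot}. Direct powers of finitely presented superperfect groups admit similar generating sets, and for them a polylogarithmic number of relators suffices \cite{B:concise}. We shall see that binary subgroups behave quite differently.

\begin{theorem}\label{t:relators}
For each $r\ge 2$ there is a constant $\kappa>0$ such that, for $i=0,1$ and all sufficiently large $m$,
$$\dim H_2(B_i(m),\Q)\ \ge\ \kappa\,\frac{m^{\log_2(r+1)}}{(\log m)^3}.$$
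Every presentation of $B_i(m)$ has at least this many relators.
\end{theorem}

Section \ref{s:prelim} reduces the calculation of $\cn(S)$ to a problem about the quotients of the lower central series. Theorem \ref{t:main} is proved in Section \ref{s:main} and Theorem \ref{t:sharp} in Section \ref{s:sharp}. Section \ref{s:binary} contains the proofs of Theorems \ref{t:binary} and \ref{t:questions}, and Section \ref{s:relators} that of Theorem \ref{t:relators}. We close with some problems that we have not solved.

\section{Preliminaries}\label{s:prelim}

\subsection{Detecting co-nilpotency}
Let $\gr_j(D)=\gamma_j(D)/\gamma_{j+1}(D)$. Taking left-normed commutators defines an epimorphism $H_1(D,\Z)^{\otimes j}\to\gr_j(D)$. For $S<D$, we write $\gr_j(S,D)$ for the image of $S\cap\gamma_j(D)$ in $\gr_j(D)$.

\begin{lemma}\label{l:graded}
Let $D$ be finitely generated and suppose that $S<D$ contains $\gamma_N(D)$ for some $N$. Then $\cn(S)\le c$ if and only if $\gr_j(S,D)$ has finite index in $\gr_j(D)$ for all $j>c$.
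\end{lemma}

\begin{proof}
If $D_0$ has finite index in $D$, then its image has finite index in $H_1(D,\Z)$, so the image of $\gamma_j(D_0)$ has finite index in $\gr_j(D)$. This proves necessity.

For sufficiency we may pass to $D/\gamma_N(D)$ and assume that $D$ is nilpotent. The hypothesis then implies that $S\cap\gamma_{c+1}(D)$ has finite index in the finitely generated group $\gamma_{c+1}(D)$, so it contains a characteristic subgroup $M$ of finite index. The finitely generated nilpotent group $D/M$ has a torsion-free subgroup $D_0/M$ of finite index. This meets the finite group $\gamma_{c+1}(D)/M$ trivially, so $\gamma_{c+1}(D_0)\le M\le S$.
\end{proof}

The next lemma is due to Bridson and Miller \cite{BM}.

\begin{lemma}\label{l:BM}
Let $S<G_1\times\dots\times G_m$, with $m\ge2$, and let $H_i<G_i$ be subgroups such that $H_i\times 1\subset p_{ij}(S)$ for all $i\ne j$. Then $S$ contains $\gamma_{m-1}(H_1\times\dots\times H_m)$.
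\end{lemma}

\begin{proof}
Given $x_2,\dots,x_m\in H_1$, choose $s_j\in S$ with first coordinate $x_j$ and $j$-th coordinate $1$. Then $[s_2,\dots,s_m]=([x_2,\dots,x_m],1,\dots,1)$, and these elements generate $\gamma_{m-1}(H_1)$. The same argument applies to each factor.
\end{proof}

We shall also use the VSP Theorem of \cite{BHMS2}: {\em if the $G_i$ are finitely presented and each $p_{ij}(S)$ has finite index, then $S$ is finitely presented.}

\subsection{The Magnus expansion}\label{s:magnus}
Let $T=\bigoplus T_j$ be the free associative $\Q$-algebra on $X_1,\dots,X_r$, graded by degree, and let $L=\bigoplus L_j\subset T$ be the free Lie algebra. The assignment $a_i\mapsto\exp X_i$ embeds $F$ in the units of $\prod T_j$. Each element of $\gamma_j(F)$ is sent to a series $1+\ell+(\text{terms of degree}>j)$ with $\ell\in L_j$, and this identifies $\gr_j(F)\otimes\Q$ with $L_j$. By Witt's formula, $\dim L_j=r^j/j+O(r^{j/2})$. (See \cite[Chapter 5]{MKS}.) The part $L_{\n}$ of $L$ in multidegree $\n$ is non-zero precisely when $\n$ is admissible.

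\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Tensor powers over a finite field}
The heart of the proof is the following proposition. Independence of powers of linear forms plays a similar role in the work of Gowers and Wolf \cite{GW} on systems of linear equations, and the averaging step is modelled on Plotkin's bound for codes \cite{plotkin}.

\begin{proposition}\label{p:tensor}
Let $U$ be a finite dimensional $\F_p$-vector space and let $U_1,\dots,U_m$ be subspaces of dimension at most $r$, with $U_i\cap U_j=0$ for $i\ne j$. If $c>2p^r\log_2 m$, then the sum of the subspaces $U_i^{\otimes c}\subset U^{\otimes c}$ is direct.
\end{proposition}

\begin{proof}
Let $\theta=1+\frac12p^{-r}$. We claim that if $\sum t_i=0$, where $t_i\in U_i^{\otimes c}$ and exactly $N>0$ of the $t_i$ are non-zero, then $N\ge\theta^c$. This suffices, because $\log_2(1+x)\ge x$ on $[0,1]$, so that $\log_2\theta\ge\frac12p^{-r}$.

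Certainly $N\ge2$, which proves the claim for $c=1$. Suppose $c>1$. For $w\in U^*$, let $t_i(w)\in U_i^{\otimes(c-1)}$ be the result of applying $w$ to the last tensor factor of $t_i$. Then $\sum t_i(w)=0$. Let $E_i\subset U_i$ be the smallest subspace such that $t_i\in U_i^{\otimes(c-1)}\otimes E_i$, so $t_i(w)=0$ if and only if $w$ vanishes on $E_i$. Let $e=\max\dim E_i$, and note that $1\le e\le r$. At least two of the $E_i$ are non-zero and any two intersect trivially, so $\dim\sum E_i\ge e+1$.

Choose $w$ uniformly at random and let $N(w)$ be the number of non-zero $t_i(w)$. The expected value of $N(w)$ is at most $N(1-p^{-e})$, while $N(w)>0$ with probability at least $1-p^{-e-1}$. By induction, $N(w)\ge\theta^{c-1}$ whenever $N(w)>0$. Therefore
$$N\ \ge\ \theta^{c-1}\,\frac{1-p^{-e-1}}{1-p^{-e}}\ \ge\ \theta^{c-1}\big(1+p^{-e}-p^{-e-1}\big)\ \ge\ \theta^c. \qedhere$$
\end{proof}

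\begin{proposition}\label{p:prime}
Let $G_1,\dots,G_m$ be $r$-generator groups, with $m\ge2$, and suppose that $S<D=G_1\times\dots\times G_m$ contains a term of the lower central series of $D$. If $p$ is a prime such that $S$ maps onto $H_1(G_i\times G_j,\F_p)$ for all $i\ne j$, then $\cn(S)\le 2p^r\log_2m$.
\end{proposition}

\begin{proof}
Let $V_i=H_1(G_i,\F_p)$ and let $W$ be the image of $S$ in $\bigoplus V_i$. As $W$ maps onto each $V_i\oplus V_j$, the duals $V_i^*$ embed in $W^*$ and intersect pairwise trivially. Fix an integer $c>2p^r\log_2m$. Proposition \ref{p:tensor} says that $\bigoplus(V_i^*)^{\otimes c}\to(W^*)^{\otimes c}$ is injective. Hence both of the maps
$$W^{\otimes c}\longrightarrow\bigoplus_i V_i^{\otimes c}\longrightarrow\bigoplus_i\gr_c(G_i)\otimes\F_p=\gr_c(D)\otimes\F_p$$
are onto. Their composition sends $\bar s_1\otimes\dots\otimes\bar s_c$ to the class of $[s_1,\dots,s_c]$, which lies in $S\cap\gamma_c(D)$. So the finitely generated abelian group $Q=\gr_c(D)/\gr_c(S,D)$ satisfies $Q=pQ$, and is therefore finite. Lemma \ref{l:graded} completes the proof.
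\end{proof}

Item (1) of Theorem \ref{t:main} follows at once: apply Lemma \ref{l:BM} with $H_i=G_i$, and take $p=2$.

\subsection{Projections of bounded index}
To prove item (2) we have to pass to a subgroup of finite index without letting the projections to pairs shrink by an amount that depends on $m$. Verbal subgroups provide a way of doing this.

For any group $G$, let $V(G)$ be the subgroup generated by the values in $G$ of the laws of the symmetric group ${\rm Sym}(I)$. We need three properties.
\begin{itemize}
\item $\phi(V(G))=V(\phi(G))$ for every homomorphism $\phi$.
\item $V(G)$ lies in every subgroup of index at most $I$, because it acts trivially on the cosets.
\item If $G$ has $n$ generators then $|G:V(G)|\le v(n):=|F_n:V(F_n)|$. This is finite because $V(F_n)$ is the intersection of the kernels of the finitely many homomorphisms $F_n\to{\rm Sym}(I)$.
\end{itemize}

Now let $S$ be as in item (2). The group $p_{ij}(S)$ needs at most $2rI$ generators, so $p_{ij}(V(S))=V(p_{ij}(S))$ has index at most $J:=I\,v(2rI)$ in $G_i\times G_j$. Let $H_i$ be the projection of $V(S)$ to $G_i$. It has index at most $J$, so it needs at most $rJ$ generators. Moreover $H_i\le V(G_i)$, and $V(G_i)$ is contained in $\{x\in G_i\mid (x,1)\in p_{ij}(S)\}$ because this subgroup has index at most $I$.

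Put $E=H_1\times\dots\times H_m$ and $S'=S\cap E$. Lemma \ref{l:BM} tells us that $\gamma_{m-1}(E)\le S'$. Since $V(S)\le S'$, each $p_{ij}(S')$ has index at most $J$ in $H_i\times H_j$. So if $p$ is the least prime greater than $J$, then $S'$ maps onto each $H_1(H_i\times H_j,\F_p)$. As $E$ has finite index in $D$, applying Proposition \ref{p:prime} to $S'<E$ gives
$$\cn(S)\le 2p^{rJ}\log_2m .$$
Both $p$ and $J$ depend only on $r$ and $I$. \qed

\begin{remark}\label{r:Q}
Proposition \ref{p:tensor} fails over $\Q$: the vectors $(1,k)\in\Q^2$, for $k=1,\dots,m$, are pairwise independent, but their $(m-2)$nd tensor powers are dependent. Correspondingly, if $P_j\subset\Q^m$ is the space of polynomials in $k$ of degree at most $j$, then the Lie subalgebra $\bigoplus L_j\otimes P_j$ of $L^m$ maps onto each pair of factors but does not contain $(L_{m-2})^m$.
\end{remark}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

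The evaluation points $1,\dots,m$ in Remark \ref{r:Q} collide modulo small primes. We avoid such collisions by working in a ring whose residue fields are all large, in the spirit of Lenstra's exceptional sequences \cite{lenstra}.

\subsection{A configuration of points}
Let $e=2^s$ and $q=4^s$, and define $t\ge 1$ by $q^t\le m<q^{t+1}$. We must construct a subgroup of class at least $c:=te-1$.

By the Chinese Remainder Theorem, there is a monic $f\in\Z[x]$ of degree $2s$ that is irreducible modulo every prime $p<q$. Then $\OO=\Z[x]/(f)$ is a domain; let $K$ be its field of fractions. For each prime $p<q$, the ring $\OO/p\OO$ is a field with at least $q$ elements. We can therefore choose $\beta_1,\dots,\beta_q\in\OO$ that are distinct modulo each of these primes. Let
$$\Omega=\{(k,\beta_k)\mid 1\le k\le q\}\subset\OO^2 .$$
For $k\ne k'$, no maximal ideal contains both $k-k'$ and $\beta_k-\beta_{k'}$.

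Fix $\omega\in\Omega$ and a set $Y$ of cardinality $m$ with $\Omega^t\times\{\omega\}\subset Y\subset\Omega^{t+1}$. The coordinates of the difference of two distinct points of $Y$ generate the unit ideal. Thus:
\begin{enumerate}
\item[(a)] any two values can be prescribed at two distinct points of $Y$ by an $\OO$-affine function $\ell:\OO^{2t+2}\to\OO$.
\end{enumerate}
The polynomials of degree less than $e$ in two variables form a space of dimension $\binom{e+1}{2}<q$, so there is a non-zero function $\lambda:\Omega\to K$ orthogonal to all of them. Define $\Lambda:Y\to K$ to be $\lambda\otimes\dots\otimes\lambda$ on $\Omega^t\times\{\omega\}$ and zero elsewhere. A monomial of degree at most $c$ has degree less than $e$ in one of the first $t$ pairs of variables. Thus:
\begin{enumerate}
\item[(b)] $\Lambda\neq0$, and $\sum_{v\in Y}\Lambda(v)g(v)=0$ for each polynomial $g$ over $K$ of degree at most $c$.
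\end{enumerate}

\subsection{The subgroup}
We work in the free associative $K$-algebra on $X_1,X_2$, modulo the terms of degree greater than $c$. Let $N$ be the group generated by the units $\exp(\alpha X_i)$ with $\alpha\in\OO$ and $i=1,2$. Letting $\alpha$ run over the $\Z$-basis $1,x,\dots,x^{2s-1}$, we obtain an epimorphism $F\to N$ from the free group of rank $4s$. Let $a,b\in F$ be the basis elements that map to $\exp X_1$ and $\exp X_2$.

Let $P<N^Y$ be generated by the functions $v\mapsto\exp(\ell(v)X_i)$, with $\ell$ affine over $\OO$, and let $S<F^Y=F^m$ be the preimage of $P$. By (a), $P$ projects onto each pair of factors. Hence so does $S$, which is finitely presented by the VSP Theorem.

For each generator $\tau$ of $P$, the coefficients of the degree $j$ part $\tau(v)_j$ are polynomials in $v$ of degree at most $j$. This property is preserved under multiplication, and the generating set is closed under inversion, so every $\tau\in P$ has it. By (b),
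\begin{equation}\label{e:obstruction}
\sum_{v\in Y}\Lambda(v)\,\tau(v)_c=0\qquad\text{for all }\tau\in P .
\end{equation}

Suppose that $S$ contains $\gamma_c(D_0)$, where $D_0<F^Y$ has finite index. Choose $v$ with $\Lambda(v)\ne0$. For some $k\ge1$, the commutator $[a^k,b^k,\dots,b^k]$ of weight $c$, placed in the factor $v$, lies in $S$. Its image in $P$ equals $1+k^c[X_1,X_2,\dots,X_2]$ at $v$ and $1$ elsewhere, contradicting \eqref{e:obstruction}. So $\cn(S)\ge c$. \qed

\section{Binary subgroups}\label{s:binary}

\subsection{Proof of Theorem \ref{t:binary}}
The Magnus expansion embeds $F^m$ in the algebra $\prod_j T_j\otimes\Q^m$ and identifies $\gr_j(F^m)\otimes\Q$ with $L_j\otimes\Q^m$. Descriptions of the following kind are familiar for subgroups of powers of nilpotent Lie groups; see Leibman \cite{leibman}.

\begin{lemma}\label{l:coeff}
In the expansion of an element of $B(\Sigma)$, the coefficient of each monomial of multidegree $\n$ lies in $C^{\n}$. Moreover
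$$\gr_j(B(\Sigma),F^m)\otimes\Q=\bigoplus_{|\n|=j}L_{\n}\otimes C^{\n}.$$
\end{lemma}

\begin{proof}
The first assertion holds for $a_i^u\mapsto\sum_k X_i^k\otimes u^k/k!$, and it passes to products because $C^{\n}C^{\n'}\subset C^{\n+\n'}$. It implies that the left side of the displayed equation is contained in the right. For the opposite inclusion, note that the leading term of $[a_{i_1}^{u_1},\dots,a_{i_j}^{u_j}]$ is $[X_{i_1},\dots,X_{i_j}]\otimes u_1\cdots u_j$.
\end{proof}

Since $B(\Sigma)$ contains $\gamma_{m-1}(F^m)$, item (1) follows from Lemmas \ref{l:graded} and \ref{l:coeff}.

For item (2), suppose that $C^{\n}\ne\Q^m$, where $|\n|=j\ge1$. Take a primitive integer vector orthogonal to $C^{\n}$ and reduce it modulo $2$. Writing $v_k^{i}$ for the $k$-th column of $A_i$ over $\F_2$, we obtain a relation
$$\sum_{k\in M}v_k^{i_1}\otimes\dots\otimes v_k^{i_j}=0$$
with $M\subset\{1,\dots,m\}$ non-empty. We claim that any such relation has $|M|\ge2^j+1$. The columns of each $A_i$ are distinct and non-zero, which settles the case $j=1$. For $j>1$, let $d$ be the dimension of the span of the last factors $v_k^{i_j}$ with $k\in M$, so $|M|\le2^d-1$. Applying a non-zero functional on this span gives a non-empty relation of degree $j-1$, and the average number of terms that survive is $|M|2^{d-1}/(2^d-1)\le(|M|+1)/2$. The claim follows by induction, and with it item (2).

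For the remaining items, let $w(k)$ be the number of ones in the binary expansion of $k$. Let $x_k\in\Q^m$ be the product of those rows of the matrix for $B_0(m)$ that correspond to these ones, with $x_0=(1,\dots,1)$. The $l$-th entry of $x_k$ is $1$ if the ones of $k$ are among the ones of $l$, and is $0$ otherwise. So $x_k=0$ for $k>m$, while $x_1,\dots,x_m$ is a basis of $\Q^m$ by triangularity.

The rows are idempotent. For $B_0(m)$, therefore, $C^j$ is spanned by the $x_k$ with $1\le w(k)\le j$. It is a proper subspace if and only if some $k\le m$ has $w(k)>j$, that is, $m\ge2^{j+1}-1$. This proves (3).

For $B_1(m)$ we must include $x_0$. Up to scaling, the only linear relation among $x_0,\dots,x_m$ is $\sum(-1)^{w(k)}x_k=0$, and it involves every term. So $C^j$ is proper if and only if at least two integers $k\le m$ have $w(k)>j$. The second smallest integer with this property is $3\cdot2^j-1$, which proves (4). \qed

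\subsection{Isomorphisms: proof of Theorem \ref{t:questions}(1)}
A signed permutation of coordinates is induced by permuting the factors of $F^m$ and applying the automorphism $a_i\mapsto a_i^{-1}$ $(1\le i\le r)$ to some of them. So the condition is sufficient.

Conversely, let $\phi:B\to B'$ be an isomorphism, where $B=B(\sigma)<F^m$ and $B'=B(\sigma')<F^{m'}$. We first recall why $\phi$ extends to the ambient products (cf.\ \cite{BM,BHMS2}). Write $p_k$ and $p_l'$ for the coordinate projections and $N_k\neq 1$ for the intersection of $B$ with the $k$-th factor. A non-trivial normal subgroup of $F$ has trivial centraliser, so each epimorphism $p_l'\phi:B\to F$ is non-trivial on at most one $N_k$. As $\phi$ is injective, each $N_k$ survives under some $p_l'\phi$. Thus $m\le m'$, and $m=m'$ by symmetry. After reordering, $p_k'\phi(N_k)\ne1$ for all $k$. The kernel of $p_k$ centralises $N_k$, so $p_k'\phi=\psi_kp_k$ for some epimorphism $\psi_k:F\to F$.

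Let $V=H_1(F,\Z)$ and let $g_k\in{\rm GL}(V)$ be induced by $\psi_k$. Then $(g_1,\dots,g_m)$ carries $V\otimes C$ onto $V\otimes C'$; in particular $C$ and $C'$ have the same rank. For $\xi\in V$ and $\eta\in V^*$, the vector $d(\xi,\eta)=(\eta(g_k\xi))_k\in\Q^m$ satisfies $d(\xi,\eta)\,C\subset C'$. Choose $\xi,\eta$ so that this vector has no zero entry, and call it $d^0$. Then $d^0(C\otimes\Q)=C'\otimes\Q$, so every $d(\xi,\eta)/d^0$ lies in the algebra
$$\{d\in\Q^m\mid d\,(C\otimes\Q)\subset C\otimes\Q\}.$$
A unital subalgebra of $\Q^m$ is spanned by its idempotents, so indecomposability forces this one to consist of the constant vectors. Hence $g_k/d^0_k$ is independent of $k$. Since $\det g_k=\pm1$, we have $g_k=\e_kg_1$ with $\e_k=\pm1$. Therefore $C'=(\e_1,\dots,\e_m)\,C$. \qed

\subsection{Generators: proof of Theorem \ref{t:questions}(2)}
The two estimates are versions of the Hamming and Gilbert--Varshamov bounds for codes.

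If $B(\Sigma)$ surjects $k$-tuples, then any $k$ columns of $A_i$ are independent modulo $2$. The sums of $\lfloor k/2\rfloor$ columns are then distinct, so $A_i$ has rank at least $\log_2\binom{m}{\lfloor k/2\rfloor}$ over $\F_2$. The sum of these ranks is the dimension of the image of $B(\Sigma)$ in $H_1(F^m,\F_2)$, which gives the lower bound.

For the upper bound, let $l=\lceil\log_2\binom mk\rceil+3k$ and take a random $\{0,1\}$-matrix with $m$ columns, made of two blocks of $l$ rows. Fix $k$ of the columns. Over any field, a subspace of dimension $d$ contains at most $2^d$ vectors with entries in $\{0,1\}$ (an observation of Odlyzko \cite{odlyzko}). So, over a given field, the probability that our $k$ columns are dependent within a given block is less than $2^{k-l}$.

If the columns are independent over $\Q$ in the first block, then the rows of that block span a subgroup of index at most $k!$ in $\Z^k$. This index has at most $\log_2k!$ prime factors. If the columns are also independent in the second block modulo each of these primes, then the rows of the whole matrix span $\Z^k$. The probability of failure is thus at most $(1+\log_2k!)2^{k-l}<2^{3k-l}\le\binom mk^{-1}$.

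So there is a matrix with $2l$ rows whose row lattice projects onto every coordinate subgroup $\Z^k$. Its columns are distinct and non-zero, as $k\ge2$. The uniform binary subgroup that it defines surjects $k$-tuples and is generated by $2lr$ elements. \qed

\section{Central extensions and the proof of Theorem \ref{t:relators}}\label{s:relators}

\subsection{Reduction to cubes}
We index the factors of $F^{2^n}$ by the vertices of the cube $\{\pm1\}^n$, with coordinate functions $y_1,\dots,y_n$. Let $\Gamma_n<F^{2^n}$ be generated by the elements $a_i^u$ with $u=(1\pm y_l)/2$. This is a uniform binary subgroup. It is the cube group of Host and Kra \cite{HK}, formed over $F$.

\begin{proposition}\label{p:cube}
For $1\le t\le n$,
$$\dim H_2(\Gamma_n,\Q)\ \ge\ \binom nt\,\big(r\dim L_t-\dim L_{t+1}\big).$$
\end{proposition}

We first deduce Theorem \ref{t:relators}. By Witt's formula, the last factor above is $r^{t+1}/(t^2+t)+O(r^{t/2})$. Choosing $t$ to maximise $\binom nt r^t$, we see that for large $n$ the dimension of $H_2(\Gamma_n,\Q)$ is at least a constant multiple of $(r+1)^n/n^3$.

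Let $n=\lfloor\log_2(m+1)\rfloor-1$, and identify the vertices of the cube with the residues modulo $2^n$ by means of binary digits. Projection to the coordinates $2^n,\dots,2^{n+1}-1$ maps $B_1(m)$ onto $\Gamma_n$. This map has a section, which copies the coordinate $k\bmod 2^n$ into position $k$. So $H_2(\Gamma_n,\Q)$ embeds in $H_2(B_1(m),\Q)$.

In the same way, $B_0(m)$ retracts onto $B_0(2^n-1)$; here the section puts $1$ in the positions divisible by $2^n$. Each row of the matrix for $B_0(2^n-1)$ defines a copy of $F$ in $\Gamma_n$ that is normalised by the diagonal and is trivial in the coordinate $0$. Hence $\Gamma_n=B_0(2^n-1)\rtimes F$. The spectral sequence of this extension gives
$$\dim H_2(\Gamma_n,\Q)\le\dim H_2(B_0(2^n-1),\Q)+r^2n .$$
The theorem follows, since the number of relators in any presentation of a group is at least its second Betti number.

\subsection{Proof of Proposition \ref{p:cube}}
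We shall construct a central extension of $\Gamma_n$ in which many commuting pairs of elements cease to commute. The cocycles that we use are of the type studied by Kassel and Loday \cite{KL}.

For $\Gamma_n$, the space $C^j$ has as a basis the functions $y_J=\prod_{l\in J}y_l$ with $|J|\le j$. Consider the graded algebra
$$\mathcal A=\Q[z_0,\dots,z_n]/(z_0^2,\dots,z_n^2),$$
and map $C^j\to\mathcal A_j$ by $y_J\mapsto z_0^{\,j-|J|}z_J$, where $z_J=\prod_{l\in J}z_l$. These maps respect the products $C^j\times C^{j'}\to C^{j+j'}$. This is clear when $J$ and $J'$ are disjoint, and otherwise both sides of the required equality are zero. By Lemma \ref{l:coeff}, we obtain a homomorphism from $\Gamma_n$ to the units of the finite dimensional algebra
$$R=\bigoplus_j T_j\otimes\mathcal A_j .$$
Its image lies in $1+R_+=\exp R_+$, where $R_+$ is the nilpotent ideal spanned by the terms of positive degree.

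Let $Z$ be the space of coinvariants for the cyclic rotation of tensor factors in $T_{t+1}$, and write $\overline{x}\in Z$ for the class of $x\in T_{t+1}$. For each $J\subset\{1,\dots,n\}$ with $|J|=t$, we define a trace and a derivation.
\begin{itemize}
\item $\tau_J:R\to Z$ takes the class of the coefficient of $z_0z_J$. It satisfies $\tau_J(\xi\eta)=\tau_J(\eta\xi)$.
\item $\partial_J:R\to R$ multiplies each monomial by its degree in $z_0$ minus its degree in $z_{\min J}$. It satisfies $\tau_J\partial_J=0$.
\end{itemize}
Put $\omega_J(\xi,\eta)=\tau_J(\xi\,\partial_J\eta)$. Expanding $\tau_J\partial_J(\xi\eta)=0$ and $\tau_J\partial_J(\xi\eta\zeta)=0$ shows that $\omega_J$ is alternating and that
$$\omega_J(\xi\eta,\zeta)+\omega_J(\eta\zeta,\xi)+\omega_J(\zeta\xi,\eta)=0 .$$
So $\omega=(\omega_J)_J$ is a $2$-cocycle on the Lie algebra $R_+$, with values in $\bigoplus_JZ$.

We exponentiate the corresponding central extension of nilpotent Lie algebras and pull it back to $\Gamma_n$. The resulting extension determines a homomorphism $H_2(\Gamma_n,\Z)\to\bigoplus_JZ$. If $g,h\in\Gamma_n$ commute, this homomorphism sends the class of the torus that they define to the commutator of their lifts, up to sign. By the Baker--Campbell--Hausdorff formula, that commutator is $\omega(\log g,\log h)$, with logarithms taken in $R$.

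Fix $J=\{l_1<\dots<l_t\}$ and $i,i_1,\dots,i_t\in\{1,\dots,r\}$, and consider
$$g=\big[a_{i_1}^{(1+y_{l_1})/2},\dots,a_{i_t}^{(1+y_{l_t})/2}\big],\qquad h=a_i^{(1-y_{l_1})/2}.$$
These elements commute, because $g$ is trivial where $y_{l_1}=-1$ and $h$ is trivial where $y_{l_1}=1$. Writing $\ell=[X_{i_1},\dots,X_{i_t}]$, we have $\log h=\frac12X_i\otimes(z_0-z_{l_1})$ and
$$\log g=2^{-t}\,\ell\otimes\prod_{l\in J}(z_0+z_l)+(\text{terms of degree}>t).$$
The cocycle $\omega$ only sees total degree $t+1$, so the higher terms play no part. If $J'\ne J$ then $\omega_{J'}(\log g,\log h)=0$, since some variable of $z_{J'}$ does not appear. On the other hand $\partial_J(z_0-z_{l_1})=z_0+z_{l_1}$, and the coefficient of $z_0z_J$ in $(z_0+z_{l_1})\prod_{l\in J}(z_0+z_l)$ is $2$. Thus
$$\omega_J(\log g,\log h)=2^{-t}\,\overline{\ell X_i}.$$

It follows that the image of $H_2(\Gamma_n,\Q)$ contains the direct sum of $\binom nt$ copies of $\overline{L_tT_1}\subset Z$. The kernel of the bracket $L_t\otimes T_1\to L_{t+1}$ has dimension $r\dim L_t-\dim L_{t+1}$. An element $\sum\ell_i\otimes X_i$ of this kernel satisfies $\sum\ell_iX_i=\sum X_i\ell_i$, so as an element of $T_{t+1}$ it is invariant under cyclic rotation. In characteristic zero the invariants inject into the coinvariants $Z$, and the proposition is proved. \qed

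\section{Remaining challenges}

\subsection{The constants}
By Theorems \ref{t:main} and \ref{t:sharp}, the best constant in Theorem \ref{t:main}(1) lies between $2^{(1/4-o(1))r}$ and $2^{r+1}$. We do not know the correct exponent. The constant that our proof gives in Theorem \ref{t:main}(2) is enormous, and it would be interesting to know how large the indices of the projections have to be when $\cn(S)$ is comparable to $m$.

\subsection{Relators and product rank}
Theorem \ref{t:relators} suggests a revised form of Minasyan's question. If a finitely presented residually free group contains $F_2^m$, is $m$ bounded by a polynomial in the number of {\em relators} of the group? We have shown that $B_0(m)$ and $B_1(m)$ are not counterexamples, but our cocycles rely on the geometry of the cube and we have no general bound of this kind.

\subsection{Other binary subgroups}
Theorem \ref{t:questions}(1) does not cover decomposable lists, nor the subgroups $B(\Sigma)$ in which the lists $\sigma_i$ differ. We have also not addressed the question, raised in \cite{B}, of which binary subgroups of products of surface groups are K\"ahler.

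\end{document}
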